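\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sn}{sn}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[The optimal error term in the segment inequality]{The optimal error term in the segment inequality for integral Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact order of the error term in the Cheeger--Colding segment inequality on $n$-manifolds with an $L^p$ lower Ricci curvature bound, $p>\frac n2$. If $\bar k$ is the integral curvature deficit, the error has order $\bar k^q$, where $q=\frac{p(n-1)}{n-p}$ for $p\le\frac{n+1}2$ and $q=2p$ for $p\ge \frac{n+1}2$. This improves the exponent $\frac12$ obtained by L.~Chen, and requires neither smallness of $\bar k$ nor non-collapsing. Examples show that $q$ is optimal. In particular, the error term cannot be removed for any finite $p$.
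\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold of dimension $n\ge2$, and let $H\le 0$. Denote by $\rho_H(x)$ the least nonnegative number for which $\Ric_x\ge (n-1)H-\rho_H(x)$. The failure of the bound $\Ric\ge(n-1)H$ is measured in $L^p$ by
$$\bar k(H,p,R)=\sup_{x\in M}\left(\frac1{\vol(B_R(x))}\int_{B_R(x)}\rho_H^p\right)^{\frac1p}.$$
For a Borel function $u$, let $\F_u(y,z)$ be the infimum of $\int_\gamma u$ over the minimal geodesics $\gamma$ from $y$ to $z$. Let $\sn_H$ solve $f''+Hf=0$, $f(0)=0$, $f'(0)=1$. Given $0<r\le R$ and measurable sets $A_1,A_2\subset B_r(x)$ of positive volume, we write
$$a=\vol(A_1)+\vol(A_2),\qquad c(n,H,R)=\sup_{0<\frac t2\le s\le t\le 2R}\left(\frac{\sn_H(t)}{\sn_H(s)}\right)^{n-1}.$$

When $\Ric\ge(n-1)H$ and $u\geq 0$, the segment inequality of Cheeger--Colding \cite[Theorem 2.11]{CC} gives
\begin{equation}\label{cc}
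\int_{A_1\times A_2}\F_u\le 2c(n,H,R)\,r\,a\int_{B_{2r}(x)}u .
\end{equation}
It converts integral estimates into estimates along geodesics, and in this way underlies the almost rigidity theorems.

Comparison geometry for integral Ricci curvature, $p>\frac n2$, was developed by Gallot \cite{Ga}, Petersen--Wei \cite{PW1,PW2}, Aubry \cite{Au} and Dai--Wei--Zhang \cite{DWZ}, among others. Tian--Zhang \cite[Propositions 2.29, 2.30]{TZ} proved versions of \eqref{cc} with an additive error. Chen \cite[Theorem 1.1]{Che} found a version that remains useful under collapsing: if $|\F_u|\le C_0$ on $B_{2r}(x)\times B_{2r}(x)$, then
\begin{equation}\label{chen}
\int_{A_1\times A_2}|\F_u|\le 2c(n,H,R)\,r\,a\left(\int_{B_{2r}(x)}|u|+c(n,p)\,C_0\vol(B_{2r}(x))\,\bar k^{\frac12}(H,p,2r)\right).
\end{equation}
In related work, Ketterer \cite{Ke} proved displacement convexity with an integral curvature error, and Caputo--Nobili--Rossi \cite{CNR} extended comparison estimates to nonsmooth spaces. Carron--Mondello--Tewodrose \cite{CMT1} showed that, under a Kato bound, a bounded conformal change of metric and measure produces an RCD space. The geodesics controlled in that way are those of the new metric. For the geodesics of $M$ itself we know of no better error term than that of \eqref{chen}.

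This leaves two questions: whether the error term is needed at all when $\bar k$ is small, and if so, what its true size is. We answer both, for every $p\ge1$. Call $p$ \emph{admissible} if $p>\frac n2$ or $(n,p)=(2,1)$, and put
\begin{equation}\label{q}
q=q(p)=\begin{cases}\dfrac{p(n-1)}{n-p}, & 1\le p\le\frac{n+1}2,\\[2mm] 2p, & p\ge\frac{n+1}2,\end{cases}
\qquad\qquad \kappa=\frac{r^{2p}}{a}\int_{B_{2r}(x)}\rho_H^p .
\end{equation}
Note that $p\le q\le 2p$, and that $q\ge n-1$ for admissible $p$.

\begin{Thm}[Sharp segment inequality]\label{main}
Given $n\ge2$, an admissible $p$, $H\le0$ and $R>0$, there is $C=C(n,p,H,R)$ with the following property. Let $M$ be a complete $n$-manifold, $r\le R$, $A_1,A_2\subset B_r(x)$, and let $u$ be a Borel function integrable on $B_{2r}(x)$. Then for all $C_0>0$ and $\Lambda\ge 2c(n,H,R)$,
\begin{equation}\label{main-eq}
\int_{A_1\times A_2}\min\{|\F_u|,C_0\}\le \Lambda\, r\,a\int_{B_{2r}(x)}|u|+C\,C_0\,a^2\left(\kappa^2+\Lambda^{1-\frac q{n-1}}\kappa^{\frac qp}\right).
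\end{equation}
In particular, if $|\F_u|\le C_0$ on $A_1\times A_2$, then
\begin{equation}\label{main-k}
\int_{A_1\times A_2}|\F_u|\le 2c(n,H,R)\,r\,a\int_{B_{2r}(x)}|u|+C\,C_0\vol(B_{2r}(x))^2\big(r^2\bar k(H,p,2r)\big)^{q}.
\end{equation}
\end{Thm}

Up to the constant $C$, the error in \eqref{main-eq} is the best possible function of $\Lambda$ and $\kappa\le1$, and the range of $p$ cannot be enlarged.

\begin{Thm}[Optimality]\label{opt}
Given $n\ge2$ and $1\le p<\infty$, there is $c=c(n,p)>0$ such that for all $\Lambda\ge1$ and $0<\delta\le1$ there are a complete $n$-manifold $M$, a point $x\in M$ and a Borel function $u\ge0$ with $\F_u\le 1$ for which the following holds. With $H=0$, $r=1$ and $A_1=A_2=B_1(x)$, the numbers $\kappa$, $\bar k^p(0,p,1)$, $\bar k^p(0,p,2)$ are at most $\delta$, and the defect
$$D=\int_{A_1\times A_2}\F_u-\Lambda\, a\int_{B_2(x)}u$$
satisfies:

{\rm(1.2.1)} If $p$ is admissible, then $D\ge c\,a^2\big(\delta^2+\Lambda^{1-\frac q{n-1}}\delta^{\frac qp}\big)$. Here $M$ is a Cartan--Hadamard manifold.

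{\rm(1.2.2)} If $n\ge3$ and $p\le\frac n2$, then $D\ge c\,a^2$.
\end{Thm}

\begin{Rem}\label{rem}
(1.3.1) By Theorem~\ref{opt}, the error-free inequality \eqref{cc} fails for every finite $p$, however small $\bar k>0$ is and however much the constant is enlarged. It fails even for non-collapsed manifolds with infinite injectivity radius.

(1.3.2) The left side of \eqref{main-eq} is at most $C_0a^2$. Hence the error may be replaced by $CC_0a^2\min\{1,\kappa\}$, and so by
$$C\,C_0\,a\vol(B_{2r}(x))\min\big\{1,(r^2\bar k(H,p,2r))^p\big\}.$$
Thus Theorem~\ref{main} contains \eqref{chen}, with the same main term and a different constant in the error. For an error of this particular shape, with one factor $a$, the exponent $p$ is optimal (Remark~\ref{shape}).

(1.3.3) For $H>0$ one has $\rho_0\le\rho_H$, so the case $H=0$ applies with no restriction on the radius.
\end{Rem}

Inequality \eqref{main-k} holds because there is one small set of pairs, independent of $u$, outside which \eqref{cc} is true as it stands. Outside this set $\F_u$ also gains integrability.

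\begin{Thm}[Exceptional pairs]\label{exc}
In the setting of Theorem~\ref{main}, let
$$E=\left\{(y,z)\in A_1\times A_2:\ r\,\F_{\rho_H}(y,z)>\tfrac14\right\}.$$

{\rm(1.4.1)} We have
$$4^{-q}\vol(E)\le\int_{A_1\times A_2}\min\{1,r\F_{\rho_H}\}^q\le C(n,p,H,R)\,a^2\kappa^{\frac qp}.$$

{\rm(1.4.2)} For every Borel function $u\ge0$,
$$\int_{(A_1\times A_2)\setminus E}\F_u\le 2c(n,H,R)\,r\,a\int_{B_{2r}(x)}u.$$

{\rm(1.4.3)} For every Borel function $u\ge0$ and every $1\le\nu<\infty$,
$$\left(\frac1{a^2}\int_{(A_1\times A_2)\setminus E}\F_u^{\,q(\nu)}\right)^{\frac1{q(\nu)}}\le C(n,\nu,H,R)\,r\left(\frac1a\int_{B_{2r}(x)}u^\nu\right)^{\frac1\nu}.$$
\end{Thm}

If $\Ric\ge(n-1)H$, then $E$ is empty, and (1.4.3) says in particular that $u\mapsto\F_u$ maps $L^{\frac{n+1}2}$ to $L^{n+1}$. In $\R^n$ this is the local form of the X-ray transform estimate of Drury \cite{Dr} and Christ \cite{Chr}, which explains the exponent \eqref{q}. Statement (1.4.1) is a nonlinear version of that estimate: the function being integrated is the curvature, which itself distorts the geodesics.

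The proofs in \cite{TZ,Che} apply Laplacian comparison from one endpoint at a time. We also integrate over \emph{pairs} of points on each geodesic, which produces the square of $\int\rho_H^p$. The main step, Proposition~\ref{key}, is a one-dimensional inequality that bounds $\min\{1,r\F_{\rho_H}\}$ by a one-point and a two-point integral.

Section 2 collects the comparison and integral-geometric tools. Theorems~\ref{main} and \ref{exc} are proved in Section 3, and the examples for Theorem~\ref{opt} are constructed in Section 4.

\section{Preliminaries}

The pairs $(y,z)$ with $y\neq z$ and $z\notin\operatorname{Cut}_y$ form an open set of full measure in $M\times M$, and we consider only such pairs. For each of them let $L=d(y,z)$ and let $\gamma:[0,L]\to M$ be the unit speed minimal geodesic from $y$ to $z$. If $y,z\in B_r(x)$, then $L<2r$ and $\gamma\subset B_{2r}(x)$.

For a unit vector $v$, let $\A_v(t)$ be the volume density in polar coordinates along $\gamma_v(t)=\exp(tv)$, set equal to $0$ from the cut point on. Along $\gamma$ put
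\begin{equation}\label{V}
\A(s,t)=\A_{\gamma'(s)}(t-s)\quad(0\le s<t\le L),\qquad V(t)=\frac{\rho_H(\gamma(t))}{n-1}.
\end{equation}
We use three classical facts; see \cite{Cha}.
\begin{itemize}
\item The density is symmetric: $\A(s,t)=\A_{-\gamma'(t)}(t-s)$. This is the constancy of the Wronskian of the matrix Jacobi fields vanishing at $s$ and at $t$.
\item The function $f=\A(s,\cdot)^{\frac1{n-1}}$ satisfies $f(s)=0$, $f'(s)=1$ and $(n-1)f''\le-\Ric(\gamma',\gamma')f$. Hence $f''\le(V-H)f$.
\item The geodesic flow preserves the Liouville measure $\mu$ on the unit tangent bundle $SM$.
\end{itemize}

The next definitions make sense for any continuous $V\ge0$ on an interval $[0,L]$. Let $m=\int_0^LV$, and let $\sigma(s,t)$, for $s,t\in[0,L]$, solve
$$\partial_t^2\sigma(s,t)=V(t)\sigma(s,t),\qquad\sigma(s,s)=0,\qquad\partial_t\sigma(s,s)=1.$$
Constancy of the Wronskian gives $\sigma(t,s)=-\sigma(s,t)$, so $\sigma$ solves the same equation in $s$. For $t\ge s$ the function $\sigma(s,\cdot)$ is convex. Therefore
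\begin{equation}\label{sigma}
t-s\le\sigma(s,t)\le(t-s)\,\partial_t\sigma(s,t)\quad(s\le t),\qquad \sigma(0,L)\le Le^{Lm},
\end{equation}
where the last inequality follows from $\partial_t^2\sigma(0,t)\le LV(t)\,\partial_t\sigma(0,t)$. The function
$$w(t)=\frac{\sigma(0,t)+\sigma(t,L)}{\sigma(0,L)}$$
solves $w''=Vw$ with $w(0)=w(L)=1$. It is positive and convex, so $w\le1$. For $h\ge0$ on $[0,L]$ define
$$I_1[h]=\int_0^Lh\,w^{n-1}\,dt,\qquad I_2[h]=\int_0^L\!\!\int_0^Lh(s)h(t)\left|\frac{\sigma(s,t)}{\sigma(0,L)}\right|^{n-1}ds\,dt .$$

On $M$ we always take $V$ as in \eqref{V}, so that these quantities are functions of $(y,z)$. Let $\omega(t)=\sn_H(t)/t$, a nondecreasing function with $\omega\ge1$. The first lemma is a form of Bishop's inequality with a variable lower bound; compare \cite{Ke}.

\begin{Lem}\label{comp}
For $0\le s<t\le L$,
$$\left(\frac{\sigma(s,t)\,\omega(t-s)}{\sigma(0,L)\,\omega(L)}\right)^{n-1}\le\frac{\A(s,t)}{\A(0,L)}.$$
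\end{Lem}

\begin{proof}
Put $S(s,t)=\sigma(s,t)\omega(t-s)$ and $f(s,t)=\A(s,t)^{\frac1{n-1}}$. Since $\omega'\ge0$ and $\omega''(\tau)+\frac2\tau\omega'(\tau)=-H\omega(\tau)$, \eqref{sigma} gives
$$\partial_t^2S=VS+2\omega'\,\partial_t\sigma+\omega''\sigma\ge(V-H)S.$$
Thus $S\,\partial_tf-f\,\partial_tS$ is nonincreasing in $t$. It vanishes at $t=s$, so $f/S$ is nonincreasing in $t$. By the symmetries of $\A$ and $\sigma$, the same argument on the reversed geodesic shows that $f/S$ is nondecreasing in $s$. Hence $(f/S)(s,t)\ge (f/S)(s,L)\ge(f/S)(0,L)$.
\end{proof}

The two-point estimate below rests on a Riemannian form of the Blaschke--Petkantschin formula. Such formulas are familiar from the study of the X-ray transform \cite{Dr,Chr}, and the use of the Liouville measure is as in \cite{Cr}.

\begin{Lem}\label{intgeo}
There is a constant $C$, depending only on $n$ and $\omega(2R)$, such that for every Borel function $h\ge0$ on $M$,
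$$\int_{A_1\times A_2}I_1[h\circ\gamma]\le C\,r\,a\int_{B_{2r}(x)}h,\qquad \int_{A_1\times A_2}I_2[h\circ\gamma]\le C\,r^2\left(\int_{B_{2r}(x)}h\right)^2.$$
\end{Lem}

\begin{proof}
We may assume that $h=0$ outside $B_{2r}(x)$. By Lemma~\ref{comp},
$$w(t)^{n-1}\le C\,\frac{\A(0,t)+\A(t,L)}{\A(0,L)}.$$
Fix $y$ and write $z=\gamma_v(L)$, so that $dz=\A(0,L)\,dL\,dv$. Then
$$\int_{A_2}\int_0^Lh(\gamma(t))\frac{\A(0,t)}{\A(0,L)}\,dt\,dz\le\int_0^{2r}\!\!\int_{S_yM}\int_0^{L}h(\gamma_v(t))\A_v(t)\,dt\,dv\,dL\le2r\int_Mh .$$
Integrate over $y\in A_1$. The term with $\A(t,L)$ is treated in the same way from $z$. This proves the first estimate.

Let $G(v,\tau)=h(\gamma_v(0))h(\gamma_v(\tau))\A_v(\tau)$, so that $\int_0^\infty\int_{SM}G\,d\mu\,d\tau=(\int_Mh)^2$. Using Lemma~\ref{comp}, the formula $dy\,dz=\A(0,L)\,dL\,d\mu(v)$, and then the invariance of $\mu$, we get
\begin{align*}
\int_{A_1\times A_2}I_2[h\circ\gamma]&\le C\int_{0<s<t<L<2r}\int_{SM}G(\gamma_v'(s),t-s)\,d\mu(v)\,ds\,dt\,dL\\
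&=C\int_0^{2r}\frac{(2r-\tau)^2}2\int_{SM}G(v,\tau)\,d\mu(v)\,d\tau\le 2Cr^2\left(\int_Mh\right)^2.\qedhere
\end{align*}
\end{proof}

From now on write
$$\lambda=\lambda(p)=\frac{q(p)}p-1\in[0,1].$$
The last lemma consists of one-dimensional cases of the Carlson--Levin inequality and of the reverse Hardy--Littlewood--Sobolev inequality; see \cite{CDDFH}. We include the short proof.

\begin{Lem}\label{carlson}
Let $p\ge1$, $L\le1$, $t_0\in[0,L]$, and let $h\ge0$ be bounded and measurable on $[0,L]$. Then, with $C=C(n,p)$,
\begin{align}
\left(\int_0^Lh\right)^q&\le C\int_0^Lh^p\cdot\left(\int_0^Lh^p|t-t_0|^{n-1}dt\right)^\lambda,\label{c1}\\
\left(\int_0^Lh\right)^q&\le C\left(\int_0^Lh^p\right)^{1-\lambda}\left(\int_0^L\!\!\int_0^Lh^p(s)h^p(t)|t-s|^{n-1}ds\,dt\right)^\lambda.\label{c2}
\end{align}
\end{Lem}

\begin{proof}
For $p=1$ we have $q=1$ and $\lambda=0$, and there is nothing to prove. Let $p>1$ and $N=\max\{n,2p-1\}$. Then $N>p$, $q=\frac{p(N-1)}{N-p}$ and $\lambda=\frac{p-1}{N-p}$. Put $X=\int h^p$ and $Y=\int h^p|t-t_0|^{N-1}$, which we may assume positive. For any $d>0$, H\"older's inequality on $\{|t-t_0|\le d\}$ and on its complement gives
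$$\int_0^Lh\le C\left(d^{1-\frac1p}X^{\frac1p}+d^{1-\frac Np}Y^{\frac1p}\right).$$
The choice $d^{N-1}=Y/X$ yields $(\int h)^q\le CXY^\lambda$. This implies \eqref{c1}, because $|t-t_0|\le1$ and $N\ge n$. For \eqref{c2}, choose $t_0$ to minimize $\int h^p|t-t_0|^{n-1}dt$, and bound this minimum by the average with respect to $X^{-1}h^p(t_0)\,dt_0$.
\end{proof}

\section{The sharp segment inequality}

\subsection{A one-dimensional estimate}
We would like to apply \eqref{c2} to $h=V$. The difficulty is that the weights in $I_1$ and $I_2$ depend on $V$ and can be arbitrarily small. The following proposition shows that when $I_2[V^p]$ is small, the total loss is at most of order $(1+m)^{n-1}$. Since $q\ge n-1$, this loss can be absorbed.

\begin{Prop}\label{key}
Let $p$ be admissible. There are $\epsilon>0$ and $C$, depending only on $n$ and $p$, such that the following holds. Let $L\le1$, let $V\ge0$ be continuous on $[0,L]$, and write $I_1=I_1[V^p]$, $I_2=I_2[V^p]$.

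{\rm(3.1.1)} If $I_2\le\epsilon$, then
$$w\ge\frac1{1+2m}\ \text{ on }[0,L],\qquad \frac{m^q}{(1+2m)^{n-1}}\le C\,I_1^{1-\lambda}I_2^\lambda .$$

{\rm(3.1.2)} In all cases, $\min\{1,m\}^q\le C\,I_1^{1-\lambda}I_2^\lambda$.
\end{Prop}

\begin{proof}
\emph{Step 1: choice of a base point.} For $s\in[0,L]$ let
$$\phi_s(t)=\frac{\sigma(s,t)}{\sigma(0,s)+\sigma(s,L)},\qquad Q(s)=\int_0^LV^p|\phi_s|^{n-1}dt .$$
Then $\phi_s''=V\phi_s$, $\phi_s(0)\le0\le\phi_s(L)$ and $\phi_s(L)-\phi_s(0)=1$. As $\sigma(0,L)>0$, a solution is determined by its boundary values, so
$$\phi_s(t)=\frac{\phi_s(0)\sigma(t,L)+\phi_s(L)\sigma(0,t)}{\sigma(0,L)}.$$
Hence $|\phi_s|\le w\le1$ and $Q(s)\le I_1$. Moreover $\sigma(s,t)/\sigma(0,L)=w(s)\phi_s(t)$, so $I_2=\int_0^LV^pw^{n-1}Q\,ds$. Let $t_0$ be a minimum point of $Q$, and put $Q_0=Q(t_0)$, $\phi=\phi_{t_0}$. We obtain
\begin{equation}\label{chain}
Q_0^2\le I_1Q_0\le I_2\le I_1^2 .
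\end{equation}

\emph{Step 2: $\phi$ is comparable to a linear function.} We use a computation of the kind introduced by Gallot \cite{Ga}. The function $\phi$ vanishes at $t_0$, is concave on $[0,t_0]$ and is convex on $[t_0,L]$. Thus $\phi'\ge\phi'(t_0)>0$. Let $\alpha=2-\frac1p\ge1$. For $p>\frac n2$ and any $t\in[0,L]$, H\"older's inequality and $|\phi|\le1$ give
\begin{align*}
\phi'(t)^\alpha-\phi'(t_0)^\alpha&=\alpha\left|\int_{t_0}^tV|\phi|\,(\phi')^{1-\frac1p}\right|
\le\alpha\,Q_0^{\frac1p}\left|\int_{t_0}^t|\phi|^{\frac{p-n+1}{p-1}}\phi'\right|^{1-\frac1p}\\
&\le\alpha\,Q_0^{\frac1p}\left(\int_0^1\tau^{\frac{p-n+1}{p-1}}d\tau\right)^{1-\frac1p}
=\alpha\left(\frac{p-1}{2p-n}\right)^{1-\frac1p}Q_0^{\frac1p}.
\end{align*}
For $(n,p)=(2,1)$, the first equality shows directly that the left side is at most $Q_0$. By \eqref{chain} we can therefore fix $\epsilon=\epsilon(n,p)$ such that the left side is at most $\frac13$ whenever $I_2\le\epsilon$. Assume this until the end of Step 4.

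Since $\max\phi'\ge1/L\ge1$, we get $\phi'(t_0)^\alpha\ge\frac23(\max\phi')^\alpha$. So $\phi'(t_0)\ge\frac23\max\phi'$, and
\begin{equation}\label{lin}
|\phi(t)|\ge\phi'(t_0)|t-t_0|\ge\tfrac23|t-t_0| .
\end{equation}
Also $\int_{t_0}^LV\phi=\phi'(L)-\phi'(t_0)\le\frac12\phi'(t_0)$, and similarly on $[0,t_0]$. With \eqref{lin} this gives
\begin{equation}\label{moment}
\int_{t_0}^LV(t)(t-t_0)\,dt\le\frac12,\qquad\int_0^{t_0}V(t)(t_0-t)\,dt\le\frac12 .
\end{equation}

\emph{Step 3: the lower bound for $w$.} As $w$ is convex and $w(0)=w(L)$, it has a minimum point $t_1$ with $w'(t_1)=0$. After reflecting the interval if necessary, we may assume $t_1\ge t_0$. On $[t_1,L]$, convexity gives $w(t)\le w(t_1)+(t-t_0)w'(L)$. By \eqref{moment},
$$w'(L)=\int_{t_1}^LVw\le m\,w(t_1)+\tfrac12w'(L).$$
Hence $w'(L)\le2m\,w(t_1)$, and $1=w(L)\le w(t_1)+w'(L)\le(1+2m)\,w(t_1)$.

\emph{Step 4: end of the proof of} (3.1.1). By Step 3, $\int V^p\le(1+2m)^{n-1}I_1$. By \eqref{lin}, $\int V^p|t-t_0|^{n-1}\le(\frac32)^{n-1}Q_0$. Now \eqref{c1} and \eqref{chain} give
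$$m^q\le C(1+2m)^{n-1}I_1Q_0^\lambda\le C(1+2m)^{n-1}I_1^{1-\lambda}I_2^\lambda .$$

\emph{Step 5: proof of} (3.1.2). Since $q\ge n-1$, we have $m^q(1+2m)^{1-n}\ge3^{1-n}\min\{1,m\}^q$. This settles the case $I_2\le\epsilon$. If $I_2>\epsilon$, then \eqref{chain} gives $I_1^{1-\lambda}I_2^\lambda\ge\epsilon^{\frac{1+\lambda}2}$, and the claim is immediate.
\end{proof}

\subsection{Segment inequality}
Theorems~\ref{main} and \ref{exc} are invariant under rescaling of the metric, and so are the numbers $\kappa$, $c(n,H,R)$ and $\omega(2R)$. In both proofs we therefore assume $r=\frac12$. Then $L<1$ and $r\F_{\rho_H}=\frac{n-1}2m$. Write $I_j=I_j[V^p]$. Lemma~\ref{intgeo}, applied to $h=\rho_H^p$, and H\"older's inequality give
\begin{equation}\label{averages}
\int_{A_1\times A_2}I_1\le Ca^2\kappa,\qquad\int_{A_1\times A_2}I_2\le Ca^2\kappa^2,\qquad\int_{A_1\times A_2}I_1^{1-\lambda}I_2^\lambda\le Ca^2\kappa^{\frac qp}.
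\end{equation}

\begin{proof}[Proof of Theorem~\ref{exc}]
Statement (1.4.1) follows from (3.1.2) and \eqref{averages}.

Let $(y,z)\in(A_1\times A_2)\setminus E$. Then $(n-1)Lm=L\F_{\rho_H}\le\frac12$, so \eqref{sigma} gives
\begin{equation}\label{good}
\sigma(0,L)^{n-1}\le2L^{n-1}.
\end{equation}
By Lemma~\ref{comp} and $\sigma(0,t)\ge t$, for $\frac L2\le t\le L$ we have
$$\A(0,L)\le2\left(\frac{\sn_H(L)}{\sn_H(t)}\right)^{n-1}\A(0,t)\le2c(n,H,R)\,\A(0,t).$$
We may assume that $u=0$ outside $B_{2r}(x)$. For fixed $y\in A_1$, polar coordinates give
\begin{align*}
\int_{\{z\in A_2:\,(y,z)\notin E\}}\int_{\frac L2}^Lu(\gamma(t))\,dt\,dz
&\le2c(n,H,R)\int_{S_yM}\int_0^{2r}\!\!\int_{\frac L2}^Lu(\gamma_v(t))\A_v(t)\,dt\,dL\,dv\\
&\le2c(n,H,R)\,r\int_Mu .
\end{align*}
In the last step we used that, for fixed $t$, the variable $L$ ranges over $[t,\min\{2t,2r\}]$, which has length at most $r$. Integrate over $y\in A_1$, and treat the first half of $\gamma$ in the same way from $z$. This proves (1.4.2).

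For (1.4.3) we may assume that $u$ is bounded, by monotone convergence. Outside $E$, \eqref{sigma} and \eqref{good} give $w^{n-1}\ge\frac12$ and $|\sigma(s,t)/\sigma(0,L)|^{n-1}\ge\frac12|t-s|^{n-1}$. So \eqref{c2}, with $\nu$ in place of $p$, yields
$$\F_u^{\,q(\nu)}\le C\,I_1[u^\nu\circ\gamma]^{1-\lambda(\nu)}\,I_2[u^\nu\circ\gamma]^{\lambda(\nu)}.$$
By H\"older's inequality and Lemma~\ref{intgeo}, the integral of the right side over $A_1\times A_2$ is at most $Ca^2\big(a^{-1}\int_{B_{2r}(x)}u^\nu\big)^{1+\lambda(\nu)}$. Since $1+\lambda(\nu)=q(\nu)/\nu$, this is (1.4.3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{intgeo} and $w>0$, the function $u$ is integrable along $\gamma$ for almost every pair, and then $|\F_u|\le\F_{|u|}$. Bounding the integrand by $C_0$ on $E$ and using (1.4.1) and (1.4.2), we find
\begin{equation}\label{first}
\int_{A_1\times A_2}\min\{|\F_u|,C_0\}\le2c(n,H,R)\,r\,a\int_{B_{2r}(x)}|u|+CC_0a^2\kappa^{\frac qp}.
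\end{equation}
Since $a\le2\vol(B_{2r}(x))$ and $a\kappa\le\vol(B_{2r}(x))(r^2\bar k(H,p,2r))^p$, we have
$$a^2\kappa^{\frac qp}=a^{1-\lambda}(a\kappa)^{1+\lambda}\le2\vol(B_{2r}(x))^2\big(r^2\bar k(H,p,2r)\big)^q .$$
This proves \eqref{main-k}.

For \eqref{main-eq}, let $T\ge1$, take $\epsilon$ from Proposition~\ref{key}, and set
$$E_T=\{(y,z)\in A_1\times A_2:\ I_2>\epsilon\ \text{ or }\ m>T\}.$$
If $I_2\le\epsilon$ and $m>T$, then (3.1.1) gives $T^{q-n+1}\le CI_1^{1-\lambda}I_2^\lambda$. By \eqref{averages} and Chebyshev's inequality,
$$\vol(E_T)\le Ca^2\left(\kappa^2+T^{n-1-q}\kappa^{\frac qp}\right).$$
Outside $E_T$, (3.1.1) gives $w\ge\frac1{3T}$, so $|\F_u|\le(3T)^{n-1}I_1[|u|\circ\gamma]$. By Lemma~\ref{intgeo} there is $C_1=C_1(n,H,R)$ such that
$$\int_{(A_1\times A_2)\setminus E_T}|\F_u|\le C_1T^{n-1}\,r\,a\int_{B_{2r}(x)}|u| .$$
If $\Lambda\ge C_1$, the choice $T^{n-1}=\Lambda/C_1$ proves \eqref{main-eq}. If $2c(n,H,R)\le\Lambda<C_1$, then $\Lambda^{1-\frac q{n-1}}\ge C_1^{1-\frac q{n-1}}$, and \eqref{main-eq} follows from \eqref{first}.
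\end{proof}

The almost rigidity arguments of \cite{TZ,Che} use the segment inequality for Hessians. We obtain the following sharpening of \cite[Corollary 3.2]{Che}, in its dependence on $\bar k$.

\begin{Cor}
In the setting of Theorem~\ref{main}, let $f\in C^2(B_{2r}(x))$ satisfy $|\nabla f|\le C_0$. Then
\begin{align*}
\int_{A_1\times A_2}\big|\langle\nabla f,\gamma'\rangle(z)-\langle\nabla f,\gamma'\rangle(y)\big|
&\le2c(n,H,R)\,r\,a\int_{B_{2r}(x)}|\Hess f|\\
&\quad+C\,C_0\vol(B_{2r}(x))^2\big(r^2\bar k(H,p,2r)\big)^q .
\end{align*}
\end{Cor}

\begin{proof}
The integrand is at most $\min\{\F_{|\Hess f|},2C_0\}$. Apply \eqref{first} and the estimate following it.
\end{proof}

\section{Optimality of the error term}

We prove Theorem~\ref{opt} with three families of examples. The first two account for the two terms in (1.2.1), and the third gives (1.2.2). Throughout, $H=0$, $r=1$, $a=2\vol(B_1(x))$, and $c,C$ denote positive constants depending only on $n$ and $p$.

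We use two observations. First, a minimal geodesic spends length at most $\operatorname{diam}Z$ in a set $Z$. Second, unit balls in a Cartan--Hadamard manifold have at least Euclidean volume, so on such a manifold
\begin{equation}\label{CH}
\kappa+\bar k^p(0,p,1)+\bar k^p(0,p,2)\le C\sup_{x'\in M}\int_{B_2(x')}|\Rm|^p .
\end{equation}

\subsection{Merging geodesics}\label{funnel}
Geodesics of metrics of low regularity can merge and branch. This goes back to Hartman--Wintner \cite{HW}. In \cite{CMT2} it is shown to occur in a Kato limit space whose curvature is a singular measure. We use a smooth version of this mechanism in which the curvature is small in $L^p$.

Let $p\ge1$, $N=4p$, $\Gamma=2^{13}N^2$, $0<b\le\frac1{8\Gamma}$ and $0<\eta<1$. Fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Define $f$ by
$$f(0)=1,\qquad f'(0)=0,\qquad f''(\xi)=\Gamma\,\chi(\xi/b)\left((\xi/b)^2+\eta^2\right)^{-\frac1N}.$$
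On $\R^n=\{(\xi,\tau,\zeta)\in\R\times\R\times\R^{n-2}\}$ take
$$g=d\xi^2+f(\xi)^2d\tau^2+|d\zeta|^2,\qquad x=0 .$$
The function $f$ is even and convex, and $|f'|\le\Gamma b\int_0^2s^{-2/N}ds\le4\Gamma b\le\frac12$. Thus $f\ge1$ everywhere and $f\le2$ for $|\xi|\le2$. So $g$ dominates the Euclidean metric, $g$ is complete, and $c\le a\le2\vol(B_2(x))\le C$. The $(\xi,\tau)$-plane has curvature $-f''/f\le0$. Hence $M$ is a Cartan--Hadamard manifold, and
\begin{equation}\label{funnel-curv}
\sup_{x'}\int_{B_2(x')}|\Rm|^p\le C\int_\R(f'')^p\,d\xi\le C\,\Gamma^pb\int_{-2}^2|s|^{-\frac12}ds\le Cb,
\end{equation}
uniformly in $\eta$. Since $f''$ decreases on $[0,b]$,
\begin{equation}\label{force}
f'(\xi)\ge\xi f''(\xi)\ge\tfrac12\Gamma b\,(\xi/b)^{1-\frac2N}\qquad\text{for }\eta b\le\xi\le b .
\end{equation}

The sets $P_\pm=\{|\xi|\le b,\ \frac18\le\pm\tau\le\frac14,\ |\zeta|\le\frac14\}$ lie in $B_1(x)$ and satisfy $cb\le\vol(P_\pm)\le Cb$.

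\begin{Lem}\label{merge}
The middle half of every geodesic from $P_-$ to $P_+$ lies in $\{|\xi|\le\eta b\}$.
\end{Lem}

\begin{proof}
Parametrize the geodesic with constant speed on $[-1,1]$. The geodesic equations say that $\ddot\xi=f(\xi)f'(\xi)\dot\tau^2$ and that $f^2\dot\tau$ is constant. By the first equation $|\xi|$ is convex, so $|\xi|\le b$ throughout. At some time $\dot\tau\ge\frac18$, so $\dot\tau\ge\frac1{32}$ at all times. By \eqref{force}, $Z=\xi/b$ satisfies
$$\ddot Z\ge2^{-11}\Gamma Z^{1-\frac2N}=4N^2Z^{1-\frac2N}\qquad\text{wherever }Z\ge\eta .$$
The $C^2$ function $\psi(t)=\max\{2|t|-1,0\}^N$ satisfies $\psi(\pm1)=1$ and $\ddot\psi=4N(N-1)\psi^{1-\frac2N}$. Suppose that $\max(Z-\psi)>\eta$. The maximum is then attained at an interior point, where $Z>\psi+\eta$ and so $\ddot Z>\ddot\psi$. This is impossible. Hence $Z\le\eta+\psi$, and by symmetry $-Z\le\eta+\psi$. Since $\psi=0$ on $[-\frac12,\frac12]$, the lemma follows.
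\end{proof}

Let $u$ equal $\frac14$ on $\{|\xi|\le\eta b\}\cap B_2(x)$ and $0$ elsewhere. Then $\F_u\le1$ and $\int u\le C\eta b$. Geodesics from $P_-$ to $P_+$ have length at least $\frac14$, so Lemma~\ref{merge} gives $\F_u\ge\frac1{32}$ on $P_-\times P_+$. Therefore
$$D\ge cb^2-C\Lambda\eta b .$$
Take $b=c_1\delta$, with $c_1=c_1(n,p)$ so small that \eqref{CH} and \eqref{funnel-curv} give the required curvature bounds. Then take $\eta$ small. We obtain
\begin{equation}\label{D1}
D\ge c\,a^2\delta^2 .
\end{equation}

\begin{Rem}\label{shape}
Take instead $A_1=P_-$ and $A_2=P_+$. Then $a\le Cb$, $\bar k^p(0,p,2)\le Cb$ and $\int_{A_1\times A_2}\F_u\ge cb^2$. Letting $\eta\to0$ and then $b\to0$ shows that an error of the form $CC_0\,a\vol(B_{2r}(x))(r^2\bar k)^{s}$ is possible only if $s\le p$.
\end{Rem}

\subsection{A smoothed cone}\label{cone}
Let $p$ be admissible with $p\le\frac{n+1}2$, so that $p<n$. Let $0<\beta\le1$ and $0<\ell\le\frac14$. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $[0,\frac12]$ and $1$ on $[1,\infty)$. In polar coordinates $(\tau,\theta)$ about $x=0\in\R^n$, take
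$$g=d\tau^2+f(\tau)^2g_{S^{n-1}},\qquad f(0)=0,\qquad f'(\tau)=1+\beta\chi(\tau/\ell).$$
Then $\tau\le f\le2\tau$, so $c\le a\le C$. The radial sectional curvature $-f''/f$ is supported in $\{\frac\ell2\le\tau\le\ell\}$. The tangential sectional curvature $(1-f'^2)/f^2$ occurs only for $n\ge3$, in which case $p>\frac n2$, and it is supported in $\{\tau\ge\frac\ell2\}$. Both lie in $[-C\beta\tau^{-2},0]$. Hence $M$ is a Cartan--Hadamard manifold, and
\begin{equation}\label{cone-curv}
\int_M|\Rm|^p\le C\beta^p\ell^{n-2p}.
\end{equation}

The region $\{\tau\ge\ell\}$ is isometric to part of the metric cone over the round sphere of radius $1+\beta$. A geodesic of a cone that misses the vertex develops onto a straight segment in the plane, so its projection to the cross-section has length less than $\pi$. Consequently the endpoints $y,z$ of a geodesic that avoids $B_\ell(x)$ satisfy
$$d_{S^{n-1}}(\theta(y),\theta(z))<\frac\pi{1+\beta}\le\pi-\beta .$$
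Let $P$ be the set of pairs of points in $\{\frac12\le\tau<1\}$ whose angular distance is at least $\pi-\beta$. Then $\vol(P)\ge c\beta^{n-1}$. The geodesic joining a pair in $P$ meets $B_\ell(x)$, so it spends length at least $2\ell$ in $B_{2\ell}(x)$.

Let $u$ equal $\frac1{4\ell}$ on $B_{2\ell}(x)$ and $0$ elsewhere. Then $\F_u\le1$ everywhere, $\F_u\ge\frac12$ on $P$, and $\int u\le C\ell^{n-1}$. Thus
$$D\ge c\beta^{n-1}-C\Lambda\ell^{n-1}.$$
Choose $\ell=c_2\beta\Lambda^{-\frac1{n-1}}$, with $c_2=c_2(n,p)\le\frac14$ so small that the second term is at most half the first. The right side of \eqref{cone-curv} becomes $C\beta^{n-p}\Lambda^{\frac{2p-n}{n-1}}$. By \eqref{CH}, the required curvature bounds hold if $\beta^{n-p}=c_3\delta\Lambda^{-\frac{2p-n}{n-1}}$ with $c_3=c_3(n,p)\le1$ small. With this choice,
\begin{equation}\label{D2}
D\ge c\,a^2\,\Lambda^{-\frac{2p-n}{n-p}}\,\delta^{\frac{n-1}{n-p}}=c\,a^2\,\Lambda^{1-\frac q{n-1}}\,\delta^{\frac qp}.
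\end{equation}

\begin{proof}[Proof of {\rm(1.2.1)}]
If $p\le\frac{n+1}2$, use whichever of \eqref{D1} and \eqref{D2} gives the larger bound. If $p\ge\frac{n+1}2$, then $\Lambda^{1-\frac q{n-1}}\delta^{\frac qp}\le\delta^2$, and \eqref{D1} suffices.
\end{proof}

\subsection{A thin neck}
It is well known that thin necks obstruct comparison estimates when $n\ge3$ and $p\le\frac n2$; see \cite{Ga,Au}. We check that they also obstruct the segment inequality.

\begin{proof}[Proof of {\rm(1.2.2)}]
For $\varepsilon>0$ let $F$ solve $F''=\varepsilon F^{-1-2\varepsilon}$, $F(0)=1$, $F'(0)=0$. Then $F'^2=1-F^{-2\varepsilon}$. So $F$ is even, convex and defined on all of $\R$, with $|F'|<1$, $FF''\le\varepsilon$, and $F(s)/|s|\to1$ as $|s|\to\infty$. On $M=\R\times S^{n-1}$ take
$$g=d\tau^2+f(\tau)^2g_{S^{n-1}},\qquad f(\tau)=\ell F(\tau/\ell),$$
and let $x\in\{\tau=0\}$. We have $f\le\ell+|\tau|$. Let $\ell\le\frac1{10}$ be so small, depending on $\varepsilon$, that $f\ge\frac18$ for $|\tau|\ge\frac14$.

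Since $|f'|<1$, the tangential sectional curvatures are positive, so $\rho_0\le(n-1)f''/f$. As $\int_\R f''\le2$,
$$\int_M\rho_0^{\frac n2}\le C\int_\R(ff'')^{\frac n2-1}f''\,d\tau\le C\varepsilon^{\frac n2-1}.$$
The unit ball about a point $(\tau',\theta')$ with $\tau'\ge0$ contains the set
$$\left\{\tau'+\tfrac14\le\tau\le\tau'+\tfrac12,\ \ d_{S^{n-1}}(\theta,\theta')\le\tfrac1{8f(\tau)}\right\},$$
whose volume is at least $c$. By symmetry, all unit balls have volume at least $c$. Also $a\le2\vol(B_2(x))\le C$. Since $p\le\frac n2$ and $n\ge3$, H\"older's inequality shows that $\kappa$, $\bar k^p(0,p,1)$ and $\bar k^p(0,p,2)$ are at most $\delta$ once $\varepsilon$ is small, uniformly in $\ell$ as above. Fix such an $\varepsilon$.

Let $u$ equal $\frac1{6\ell}$ on $\{|\tau|\le\ell\}$ and $0$ elsewhere. This set has diameter at most $(2+\pi)\ell$, so $\F_u\le1$. Moreover $\int u\le C\ell^{n-1}$. The sets $P_\pm=\{\frac14\le\pm\tau\le\frac12\}$ lie in $B_1(x)$ and have volume at least $c$, and $\F_u\ge\frac13$ on $P_-\times P_+$. Hence $D\ge c-C\Lambda\ell^{n-1}$, and it remains to take $\ell$ small.
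\end{proof}

\end{document}
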